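\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\rfp}{\mathcal{R}_+}
\newcommand{\intx}{X^{\circ}}
\newcommand{\pa}{\partial}
\newcommand{\Lap}{\Delta}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{The radiation field as a first-order evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of S\'a Barreto and Wunsch
\cite{SW} that Friedlander's radiation field is a Fourier integral operator
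(FIO). A single argument covers both scattering manifolds and asymptotically
hyperbolic manifolds. For a solution $u$ of the wave equation on $\RR^n$, the
radiation field is
$$
\lim_{r\to\infty} r^{(n-1)/2}(D_tu)(s+r,r\theta),\qquad D_t=-i\pa_t .
$$
On the manifolds considered here it is given by an analogous limit, with $r$
measuring distance along the end. According to the theorem, a singularity of
the Cauchy data reappears at the boundary point where its geodesic ends, and at
the ``sojourn time'' $s=\lim(t-r)$ of that geodesic.

The existence of the radiation field is due to Friedlander \cite{F1,F2} on
scattering manifolds and to S\'a Barreto \cite{SB2} on asymptotically
hyperbolic ones. The role of sojourn times in high-frequency scattering goes
back to Guillemin \cite{Gu}. The proof in \cite{SW} uses the coordinates $s$
and $x$, where $x$ defines the boundary, and it depends on the geometry. On a
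scattering manifold the rescaled wave operator is continued through $x=0$ as a
strictly hyperbolic operator. On an asymptotically hyperbolic manifold strict
hyperbolicity fails at $x=0$. There one carries a parametrix of real principal
type across the boundary, and removes the error by redoing the energy estimates
of \cite[\S4]{SB2} with a source term. Later work, again for nontrapping
metrics, also lets the source point go to infinity, by more elaborate
constructions on blown-up spaces; see Hassell--Wunsch \cite{HW}, Wang
\cite{Wang} and S\'a Barreto--Wang \cite{SBW}.

We replace $x$ by a second null coordinate $\rho$, a function of $t+r$ which
vanishes at infinity. In both geometries the wave equation becomes
\begin{equation}\label{intro}
2\pa_s\pa_\rho v=Lv,
\end{equation}
where $L$ differentiates only along $\pa X$ and is smooth up to $\rho=0$. This
equation is of \emph{first order} in $\rho$, and $\pa_s$ is elliptic on the
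singularities of $v$. Dividing by $\pa_s$ gives a scalar hyperbolic equation on
$\RR\times\pa X$ in which infinity is reached in finite time. Locally, and
modulo smoothing operators, the radiation field is therefore a product of two
textbook FIOs: the restriction of the wave to a cone $\rho=\rho_0$ in the
interior, followed by the propagator of the first-order equation from $\rho_0$
to $0$. In the asymptotically hyperbolic case the principal part of $L$ vanishes
at $\rho=0$, but this does not affect a first-order equation. One energy
identity, with multiplier $\pa_s v$, disposes of the error.

Thus nothing is extended across the boundary, and no result about waves near
infinity is quoted. The existence theorems of Friedlander and S\'a Barreto come
out of the proof. The symbol is obtained as the limit of the usual interior
amplitude, without the comparison theorem for conjugate points used in
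\cite{SW}. The nontrapping hypothesis also drops out, because a bounded range
of $s$ sees only geodesics that leave early.

Several ingredients are borrowed. Correcting a parametrix by an energy estimate
is the plan of \cite[\S3]{SW}. Double null coordinates, and the conjugation
that removes first-order terms, are used for energy estimates by S\'a Barreto
\cite{SB2,SB3}. Taking a null coordinate as time is Dirac's ``front form''
\cite{Dirac}, and exponential weights like ours are used for characteristic
problems by Kreiss and Winicour \cite{KW}. What appears to be new is the
factorization of the radiation field obtained from \eqref{intro}.

Two examples fix the normalizations. In both, $d$ is the distance, and $R$ is
the kernel of the radiation field acting on the second Cauchy datum.

\begin{example}\label{ex1}
On $\RR^3$ the kernel of $\cos t\sqrt\Lap$ is $\delta'(t-d)/(4\pi d)$ for
$t>0$. Hence
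$$
R(s,\theta,z)=(4\pi)^{-1}\delta'(s-S),\qquad S=-\theta\cdot z .
$$
\end{example}

\begin{example}\label{ex2}
On $\hyp^3$ the kernel of $\cos t\sqrt{\Lap-1}$ is
$\delta'(t-d)/(4\pi\sinh d)$ for $t>0$. In the half-space model, with
$r=-\log x$ and $z=(x',y')$, this gives
$$
R(s,y,z)=(2\pi)^{-1}e^{-S}\delta'(s-S),\qquad
S=\log\frac{x'^2+\abs{y-y'}^2}{x'} .
$$
With $\rho=e^{-(t+r)/2}$ and $v=u/x$, equation \eqref{intro} reads
$2\pa_s\pa_\rho v=\rho e^s\Lap_yv$.
\end{example}

\section{Scattering manifolds}

\subsection{Radiation field}
Let $X$ be a compact manifold with boundary, of dimension $n\geq2$, with
interior $\intx$. As in \cite{SW}, we take a scattering metric in the normal
form of \cite{JS1}: on a collar $[0,\epsilon)_x\times\pa X$ it is
$g=x^{-4}dx^2+x^{-2}h(x)$, where $h(x)$ is a smooth family of metrics on
$\pa X$. Let $h_0=h(0)$, and let $\Lap\geq0$ be the Laplacian. Put $r=1/x$ and
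$m=0$, so that
\begin{equation}\label{setup}
g=dr^2+x^{-2}h(x),\qquad \frac{dx}{dr}=-x^{2-m},\qquad
A:=\Lap-m\frac{(n-1)^2}{4}.
\end{equation}
We keep $m$ in the notation because the next section is the case $m=1$.
Half-densities are trivialized by the volume forms $dg$ and $ds\,dh_0$.

For $f_1,f_2\in\CI_c(\intx)$, let $u$ solve $(\pa_t^2+A)u=0$ with
$(u,D_tu)=(f_1,f_2)$ at $t=0$. The forward radiation field is
$$
\rfp(f_1,f_2)(s,y)=\lim_{x\to0}x^{-(n-1)/2}(D_tu)(s+r,x,y).
$$

Given $(z,\omega)\in S^*\intx$, let $\gamma(t)$ be the unit speed geodesic with
these initial data. In the collar, write its covector as
$\dot r\,dr+\mu\cdot dy$. Say that $(z,\omega)$ \emph{escapes} if
$\gamma([0,\infty))$ lies in no compact subset of $\intx$. In that case set
$$
S=\lim_{t\to\infty}\big(t-r(\gamma(t))\big),\qquad
y_\infty=\lim_{t\to\infty}y(\gamma(t)),\qquad
\mu_\infty=\lim_{t\to\infty}\mu(t).
$$
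With $(\sigma,\eta,\zeta)$ dual to $(s,y,z)$, the \emph{sojourn relation} is
\begin{equation}\label{Lambda}
\Lambda=\big\{(s,y,z;\sigma,\eta,\zeta)=
(S,y_\infty,z;\tau,-\tau\mu_\infty,\tau\omega):
(z,\omega)\text{ escapes},\ \tau\neq0\big\}.
\end{equation}
These are the covectors of the Schwartz kernel itself. On the halves
$\pm\tau>0$ we have $\sigma=\pm\abs\zeta$, and the geodesic is
$\exp_z(\pm t\zeta/\abs\zeta)$. Also $\mu=-\dot r\,x^{-m}h(x)\,dy/dx$, and we
shall see that $\dot r\to1$, so $\eta=\sigma\lim x^{-m}h_0\,dy/dx$. The two
halves are therefore the sets $\Lambda_\pm$ of \cite{SW}, where on $\Lambda_-$
the time in the formula for $s$ is understood as $\abs t$.

We use three standard facts, none of which involves a boundary at infinity. All
symbols are classical.

\begin{enumerate}
\item[(A)] On a complete manifold, waves travel with speed at most one, and the
kernel $K(t,z',z)$ of $\cos t\sqrt A$ belongs to $I^{-1/4}$ with respect to the
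Lagrangian
$$
\{(t,\gamma(t),z;\ \tau,-\tau\dot\gamma(t)^\flat,\tau\omega):
t\in\RR,\ (z,\omega)\in S^*\intx,\ \tau\neq0\}.
$$
See \cite[\S5.1]{Dui} or \cite[Theorem 1.1]{DG}.

\item[(B)] Suppose that a conic Lagrangian misses the conormal bundle of a
hypersurface $H$ and is transversal to the set of covectors based on $H$. Then
restriction to $H$ maps $I^k$ to $I^{k+1/4}$, the new Lagrangian being obtained
by restricting covectors to $TH$. Composing an FIO with a properly supported FIO
of order $0$ associated to a canonical transformation keeps the order, and moves
the Lagrangian by that transformation. See \cite[\S5.1]{Dui} and
\cite[\S25.2]{H}.

\item[(C)] Let $B(\rho)$, $0\leq\rho\leq\rho_0$, be a smooth family of
first-order pseudodifferential operators with real principal symbols $b(\rho)$
and with kernels supported in a fixed compact set. Then the solution of
$$
(D_\rho+B(\rho))U(\rho)=0,\qquad U(\rho_0)=I,
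$$
is an FIO of order $0$ associated to the Hamilton flow $\Phi_\rho$ of $b$ from
time $\rho_0$ to time $\rho$. Its phases and amplitudes can be taken smooth in
$\rho\in[0,\rho_0]$. See \cite[Chapter VIII]{Taylor} or \cite{Treves}.
\end{enumerate}

\begin{theorem}\label{main}
Let $X$ be a scattering manifold, with or without trapped geodesics. The limits
above exist, $\Lambda$ is a closed conic Lagrangian submanifold of
$T^*(\RR\times\pa X\times\intx)\setminus0$, and
$$
\rfp=(D_sR,\,R),\qquad R\in I^0(\RR\times\pa X\times\intx,\Lambda).
$$
In particular the two components of $\rfp$ are FIOs of orders $1$ and $0$
associated to the sojourn relation.
\end{theorem}

\begin{proof}
\emph{Step 1: null coordinates.}
On the collar write $dg=\alpha^2\,dr\,dh_0$. Then $\alpha=x^{-(n-1)/2}\nu$,
where $\nu(x,y)$ is smooth and $\nu(0,y)=1$. Since $\pa_r=-x^2\pa_x$,
\begin{equation}\label{potential}
\alpha^{-1}\pa_r^2\alpha=m\frac{(n-1)^2}4+x^{2-m}q(x,y),\qquad
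q\text{ smooth up to }x=0 .
\end{equation}
Consequently
$$
\alpha(\pa_t^2+A)\alpha^{-1}
=\pa_t^2-\pa_r^2+x^2\nu\Lap_{h(x)}\nu^{-1}+x^{2-m}q .
$$
Let $s=t-r$ and $\ell=(t+r)/2$, and let $\rho$ be the same function of $\ell$
as $x$ is of $r$. Here $\rho=1/\ell$. From $r=\ell-s/2$ we get
\begin{equation}\label{beta}
x=\beta\rho,\qquad \beta(\rho,s)>0\text{ smooth up to }\rho=0,
\end{equation}
namely $\beta=(1-s\rho/2)^{-1}$. Now $\pa_t^2-\pa_r^2=2\pa_s\pa_\ell$ and
$\pa_\ell=-\rho^{2-m}\pa_\rho$. Thus
$\alpha(\pa_t^2+A)\alpha^{-1}=\rho^{2-m}P$, where
\begin{equation}\label{P}
P=2D_sD_\rho+L,\qquad
L=\rho^m\beta^2\,\nu\Lap_{h(x)}\nu^{-1}+\beta^{2-m}q .
\end{equation}
The coefficients of $L$ are smooth up to $\rho=0$. Its principal symbol is
$\rho^mG(\eta,\eta)$, with $G=\beta^2h(x)^{-1}$ positive definite.

\smallskip
\emph{Step 2: the rays.}
Along a geodesic in the collar $\dot r^2+x^2\abs\mu_{h(x)}^2=1$, and Hamilton's
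equations give
\begin{equation}\label{hamilton}
\ddot r=\tfrac12x^{2-m}\pa_x\big(x^2\abs\mu^2_{h(x)}\big),\qquad
\frac d{dt}\abs\mu^2_{h(x)}=\dot x\,\pa_x\abs\mu^2_{h(x)} .
\end{equation}
Fix $r_0$ so large that $\ddot r\geq0$ in $\{r\geq r_0\}$, and let $X_0$ be the
complement of that region in $\intx$. Redefine $r$ to equal $r_0$ on $X_0$. Then
$r$ is $1$-Lipschitz, so $s=t-r$ is nondecreasing along every geodesic. Fix also
$s_1>0$. Since $r_0$ and $s_1$ can be arbitrarily large, it suffices to prove
the theorem over $\{s<s_1,\ z\in X_0\}$.

Put $T=r_0+s_1+2$ and
$$
\Omega=\{(z,\omega)\in S^*X_0:\ s<s_1+1\text{ at time }T\}
=\{(z,\omega)\in S^*X_0:\ r(\gamma(T))>r_0+1\}.
$$
Every escaping covector lies in $\Omega$ for suitable $r_0$ and $s_1$. We claim
that there is $C_0\geq s_1+1$ such that, for all $(z,\omega)\in\Omega$,
\begin{equation}\label{rays}
\dot r\geq1/T,\qquad \abs\mu_{h_0}\leq C_0,\qquad -r_0\leq s\leq C_0
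\qquad\text{for }t\geq T .
\end{equation}
Indeed, after the last time before $T$ at which $r=r_0$, the function $r$ is
convex and gains more than $1$ by time $T$. So $\dot r(T)\geq1/T$, and convexity
preserves this bound afterwards. At time $T$ we have $r\leq r_0+T$, so
$\abs\mu_{h(x)}\leq1/x$ is bounded. From then on $x$ is monotone, so by
\eqref{hamilton} $\abs\mu$ changes by a bounded factor. Finally, $s=-r_0$ at
$t=0$, and for $t\geq T$ the derivative
$\dot s=1-\dot r\leq x^2\abs\mu_{h(x)}^2\leq Cr^{-2}$ has uniformly bounded
integral. This proves \eqref{rays}, and shows that $\dot r\to1$.

Let $s_0=-r_0-1$ and $M=(s_0,C_0+1)\times\pa X$. Choose $\rho_0$ so small that
$t>T$ and $r>r_0$ throughout $(0,\rho_0]\times\overline M$. For
$(z,\omega)\in\Omega$ we have $\dot\ell\geq1/2$ when $t\geq T$, so the ray
$(t,\gamma(t))$ crosses each level $\rho\in(0,\rho_0]$ exactly once,
transversally. The covector $\tau(dt-\dot r\,dr-\mu\cdot dy)$ restricts on that
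level to the point
\begin{equation}\label{curve}
p(\rho)=(s,y;\sigma,\eta)=
\big(t-r,\ y;\ \tfrac12\tau(1+\dot r),\ -\tau\mu\big)\in T^*M .
\end{equation}
By \eqref{rays}, $p(\rho)$ stays in the closed cone
$$
\Gamma=\{-r_0\leq s\leq C_0,\ \abs\eta_{h_0}\leq2C_0\abs\sigma\}
\subset T^*M\setminus0,
$$
on which $D_s$ is elliptic.

\smallskip
\emph{Step 3: the first-order equation.}
Choose $Q\in\Psi^{-1}(M)$, with compactly supported kernel and real principal
symbol, such that $2D_sQ=I$ microlocally near $\Gamma$. Set $B(\rho)=QL$, and
let $b$, $\Phi_\rho$ and $U(\rho)$ be as in (C). Near $\Gamma$ the principal
symbol of $P$ is $2\sigma(\varrho+b)$, where $\varrho$ is dual to $\rho$. The
rays, with their covectors, are null bicharacteristics of $P$, hence of
$\varrho+b$. In other words $p(\rho)=\Phi_\rho(p(\rho_0))$. So $p(\rho)$ is
smooth in $(\rho,z,\omega,\tau)$ up to $\rho=0$, the limits in \eqref{Lambda}
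exist, and $p(0)=(S,y_\infty;\tau,-\tau\mu_\infty)$. Write
$$
\Lambda_\rho=\{(p(\rho);z,\tau\omega):(z,\omega)\in\Omega,\ \tau\neq0\}.
$$
For each sign of $\tau$ this is a smooth graph over the variables $(z,\zeta)$,
so it is embedded.

For $f\in\CI_c(X_0)$, let $V(\rho)f$ be the function $\alpha\cos(t\sqrt A)f$ on
the level $\rho\in(0,\rho_0]$. Then $PVf=0$, and $Vf=0$ for $s<-r_0$ by finite
propagation speed. Take a smooth $\varphi(s)$ which equals $1$ for $s\leq s_1$
and is supported in $s<s_1+1$. A ray from $X_0$ that meets the level $\rho_0$
within $\overline M\cap\operatorname{supp}\varphi$ does so after time $T$. As
$s$ is nondecreasing, it belongs to $\Omega$, and the crossing is transversal.
Its covector in (A) is not conormal to the level, because $\zeta\neq0$. By (A)
and (B), $\Lambda_{\rho_0}$ is Lagrangian and
$\varphi V(\rho_0)\in I^0(\Lambda_{\rho_0})$. By (B) and (C), $\Lambda_\rho$ is
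Lagrangian and
$$
\tV(\rho):=U(\rho)\,\varphi V(\rho_0)\in I^0(\Lambda_\rho),
$$
smoothly in $\rho\in[0,\rho_0]$. Moreover
\begin{equation}\label{error}
P\tV=(I-2D_sQ)L\tV
\end{equation}
has a kernel which is smooth up to $\rho=0$, since $p(\rho)\in\Gamma$. Because
$B$ has compactly supported kernel, $\tV f$ vanishes near $s=s_0$.

\smallskip
\emph{Step 4: the error is smooth.}
Work on $M_1=[s_0,s_1]\times\pa X$, and put $w=(V-\tV)f$ and $F=Pw=-P\tV f$.
The function $w$ is smooth for $\rho>0$. It vanishes near $s=s_0$ and at
$\rho=\rho_0$. We show that, for every $k$,
\begin{equation}\label{energy}
\sup_\rho\norm{w(\rho)}_{H^k(M_1)}\leq
C_k\sup_\rho\norm{F(\rho)}_{H^k(M_1)} .
\end{equation}

Take finitely many vector fields that span $T\pa X$, together with $\pa_s$. Let
$W$ be the vector of all $Zw$, where $Z$ is a product of at most $k$ of these
fields. Let $\nabla$ and $\dive$ refer to $(\pa X,h_0)$. The operator
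$L+\rho^m\dive G\nabla$ is $\rho^m$ times a first-order operator in $y$, plus a
function. The commutator $[Z,\dive G\nabla]$ has order at most $k+1$, and each
of its terms of order $k+1$ contains a $y$-derivative. Hence
$$
2\pa_s\pa_\rho W+\rho^m\dive(G\nabla W)=F',\qquad
\abs{F'}\leq C\Big(\sum_Z\abs{ZF}+\abs W+\rho^m\abs{\nabla W}\Big).
$$
Choose $\kappa$ so large that $\kappa G-\pa_sG\geq2h_0^{-1}$. Use the inner
product of $L^2(M_1,e^{-\kappa s}ds\,dh_0)$, and let
$\mathcal E(\rho)=\norm{\pa_sW}^2$. Pair the equation with $\pa_sW$, take real
parts, and integrate by parts in $y$ and then in $s$. This gives
\begin{multline*}
-\mathcal E'
+\frac{\rho^m}2\int_{M_1}(\kappa G-\pa_sG)(\nabla W,\nabla\overline W)
e^{-\kappa s}\\
+\frac{\rho^m}2\int_{s=s_1}G(\nabla W,\nabla\overline W)e^{-\kappa s}
=-\operatorname{Re}\langle F',\pa_sW\rangle .
\end{multline*}
The left side is at least $-\mathcal E'+\rho^m\norm{\nabla W}^2$. Since $W=0$
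at $s=s_0$, we have $\norm W^2\leq C\mathcal E$, so the right side is at most
$\rho^m\norm{\nabla W}^2+C(\mathcal E+\norm F_{H^k}^2)$. Therefore
$$
-\mathcal E'\leq C(\mathcal E+\norm F_{H^k}^2),\qquad\mathcal E(\rho_0)=0,
$$
and Gronwall's inequality proves \eqref{energy}.

The equation itself gives $2\pa_\rho w=\int_{s_0}^s(Lw-F)\,ds'$. By
\eqref{energy} and induction on the number of $\rho$-derivatives, every
derivative of $w$ is bounded on $(0,\rho_0]\times M_1$ by a constant times some
$\mathcal C^k$ norm of $F$. By \eqref{error}, such a norm is at most
$C_N\norm f_{H^{-N}}$ for every $N$, when $f$ is supported in a fixed compact
subset of $X_0$. So $V-\tV$ has a smooth kernel on
$[0,\rho_0]\times M_1\times X_0$.

\smallskip
\emph{Step 5: the limit.}
For $s<s_1$ we now know that $Vf$ is smooth up to $\rho=0$, and that
$$
R:=V(0)=U(0)\,\varphi V(\rho_0)+\text{smooth}\ \in\ I^0(\Lambda_0).
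$$
For the solution $u$ with data $(f_1,f_2)$ we have
$\alpha D_tu=D_tVf_1+Vf_2$, where $D_t=D_s-\frac12\rho^{2-m}D_\rho$. Letting
$x\to0$ at fixed $s$ is the same as letting $\rho\to0$, and $\nu\to1$. Hence
$\rfp(f_1,f_2)=D_sRf_1+Rf_2$.

Finally, an escaping covector over $X_0$ with $S\leq s_1$ has $s\leq s_1$ at
time $T$. Over a compact subset of $X_0$, the latter condition defines a compact
subset of $\Omega$. Thus $\Lambda$ agrees with $\Lambda_0$ over
$\{s<s_1,\ z\in X_0\}$ and is closed there.
\end{proof}

To compute the symbol we make the nondegeneracy assumption of \cite{SW}. For
$(z,y)$ in an open set $O\subset\intx\times\pa X$, suppose that the equation
$y_\infty(z,\omega)=y$ has exactly $N$ solutions $\omega_j(z,y)$, that these are
smooth, and that
$$
J_j(z,y)=\Big\lvert\det\frac{\pa y_\infty}{\pa\omega}(z,\omega_j)\Big\rvert
\neq0 .
$$
The Jacobian refers to the round measure on $S_z^*\intx$ and to $dh_0$. Let
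$S_j(z,y)=S(z,\omega_j)$. Let $k_j$ be the number of points conjugate to $z$ on
the $j$th geodesic for $0<t<\infty$, counted with multiplicity. Powers of
$\pm i\sigma$ are taken with the principal branch.

We need one more interior fact, the amplitude of geometrical optics
\cite{DG,Dui2}, \cite[Chapter II]{GS}.

\begin{enumerate}
\item[(D)] Let $\Theta\,dt\,d\omega$ be the pullback of $dg$ under
$(t,\omega)\mapsto\gamma(t)$. Suppose $t>0$ and $\Theta\neq0$, and let $k$ be
the number of conjugate points on $\gamma$ in $(0,t)$. Let $d(z',z)$ be the
length of the geodesic from $z$ to $z'$ near $\gamma$. Microlocally near the
corresponding covectors in (A), $K=(2\pi)^{-1}\int e^{i\tau(t-d)}c\,d\tau$,
where $c$ has leading term
$$
\tfrac12\,i^{k\sgn\tau}\,(i\tau/2\pi)^{(n-1)/2}\,\Theta^{-1/2}.
$$
\end{enumerate}

\begin{theorem}\label{symbol}
Under this assumption each $k_j$ is finite, and for $(z,y)\in O$, modulo a
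smooth function,
$$
R(s,y,z)=\sum_{j=1}^N\frac1{2\pi}\int e^{i\sigma(s-S_j)}a_j(y,z,\sigma)\,d\sigma,
$$
where $a_j$ is a symbol with leading term
\begin{equation}\label{amp}
\tfrac12\,i^{k_j\sgn\sigma}\,(i\sigma/2\pi)^{(n-1)/2}\,J_j^{-1/2}.
\end{equation}
The principal symbol of $\rfp$ on $N^*\{s=S_j\}$ is \eqref{amp} times
$(\sigma,1)$.
\end{theorem}

This is \cite[Theorem 2.2]{SW}, with the normalizing constant and the dependence
on $\sgn\sigma$ written out. It agrees with Examples \ref{ex1} and \ref{ex2},
where $J=1$ and $J=e^{2S}/4$.

\begin{proof}
Fix $j$, take $s_1>S_j$, and work near $\omega_j$. By Step 3, the position
$(s,y)$ at which a ray meets the level $\rho$ is smooth in $(\rho,z,\omega)$ up
to $\rho=0$. Since $J_j\neq0$, for small $\rho$ we may use $y$ in place of
$\omega$ as a parameter. This part of $\Lambda_\rho$ then lies over a
hypersurface $s=S(\rho,y,z)$ and, being a conic Lagrangian, is its conormal
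bundle. Stationary phase, with $\rho$ as a parameter, puts the corresponding
part of $V(\rho)$ in the form
$$
\frac1{2\pi}\int e^{i\sigma(s-S(\rho,y,z))}a(\rho,y,z,\sigma)\,d\sigma,
$$
with $a$ smooth up to $\rho=0$. It remains to find the limit of the leading term
of $a$.

At fixed $\omega$, both $\pa_\ell s$ and $\pa_\ell y$ are $O(\rho)$, because
$\pa_\ell=-\rho^{2-m}\pa_\rho$. Since $t=\ell+s/2$ and $r=\ell-s/2$, as
$\rho\to0$ we get
$$
\Big\lvert\det\frac{\pa(t,\omega)}{\pa(\ell,\omega)}\Big\rvert\to1,\qquad
\Big\lvert\det\frac{\pa(r,y)}{\pa(\ell,\omega)}\Big\rvert\to J_j .
$$
As $dg=\alpha^2dr\,dh_0$, this says that $\alpha^{-2}\Theta\to J_j\neq0$. In
particular there are no conjugate points for large $t$. So $k_j$ is finite, and
(D) applies with $k=k_j$.

On the level $\rho$, the function $t-d$ vanishes at $s=S(\rho,y,z)$, where its
$s$-derivative is $(1+\dot r)/2$. The substitution $\sigma=\tau(1+\dot r)/2$ in
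(D) shows that the leading term of $a$ is
$$
\Big(\frac{1+\dot r}2\Big)^{-(n+1)/2}\,
\tfrac12\,i^{k_j\sgn\sigma}\,(i\sigma/2\pi)^{(n-1)/2}\,\alpha\,\Theta^{-1/2}.
$$
This tends to \eqref{amp}.
\end{proof}

\subsection{Poisson operator}
For real $\lambda\neq0$, the Poisson operator $\mathsf P(\lambda)$ sends
$f\in\CI(\pa X)$ to the solution of $(\Lap-\lambda^2)u=0$ whose leading behavior
is $x^{(n-1)/2}(e^{i\lambda/x}f+e^{-i\lambda/x}f_-)$ for some $f_-$. Write
$\widehat w(\lambda)=\int e^{i\lambda s}w(s)\,ds$. As in \cite{SW}, we obtain
its asymptotics from S\'a Barreto's identification \cite{SB1} of
$\mathsf P(\lambda)^*$ with the Fourier transform of the radiation field. In our
conventions this reads $\mathsf P(\lambda)^*=2\widehat R(\lambda)$.

\begin{proposition}\label{poisson}
Under the assumption of Theorem \ref{symbol}, let $\chi\in\CI_c(\RR)$ and
$\phi=\widehat\chi/2\pi$. As $\abs\lambda\to\infty$, locally uniformly on $O$,
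$$
(\phi*\mathsf P^*)(\lambda,y,z)=\Sigma(\lambda,y,z)+O(\abs\lambda^{(n-3)/2}),
$$
where
$$
\Sigma=\Big(\frac\lambda{2\pi i}\Big)^{(n-1)/2}
\sum_{j=1}^N\chi(S_j)\,i^{-k_j\sgn\lambda}\,e^{i\lambda S_j}J_j^{-1/2}.
$$
\end{proposition}

\begin{proof}
The left side is $2\widehat{\chi R}$. Multiplication by $\chi(s)$ multiplies the
leading term of $a_j$ by $\chi(S_j)$. Fourier inversion then evaluates the
amplitude at $\sigma=-\lambda$.
\end{proof}

\section{Asymptotically hyperbolic manifolds}

Now let $g$ be asymptotically hyperbolic. A choice of $h_0$ in the conformal
class at infinity determines a collar in which $g=x^{-2}(dx^2+h(x))$, with
$h(x)$ smooth and $h(0)=h_0$; see \cite{JS2}. We do not assume that $h$ is even
in $x$. With $r=-\log x$ and $m=1$, the formulas \eqref{setup} hold. They give
$A=\Lap-(n-1)^2/4$, the operator whose wave equation defines the radiation field
in \cite{SB2,SW}. Define $\rfp$ and $\Lambda$ as before.

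The transposed Eisenstein function is
$$
E(\lambda,y,z)=\lim_{x\to0}x^{-(n-1)/2+i\lambda}
\big(A-(\lambda+i0)^2\big)^{-1}(x,y,z),
$$
our $\lambda$ being the negative of the one in \cite{SB2}. It is shown there
that $\lambda E=i\widehat R$, once the contribution of the finitely many $L^2$
eigenfunctions, which is smooth, has been removed from $R$.

\begin{theorem}
Let $X$ be an asymptotically hyperbolic manifold of dimension $n$, with or
without trapped geodesics.

\noindent(1) The conclusions of Theorem \ref{main} hold. In particular the
components of $\rfp$ are FIOs of orders $1$ and $0$ associated to $\Lambda$.

\noindent(2) Under the nondegeneracy assumption, the conclusions of Theorem
\ref{symbol} hold.

\noindent(3) Under the same assumption, and with the notation of Proposition
\ref{poisson},
$$
(\phi*E)(\lambda,y,z)=\frac i{2\lambda}\,\Sigma(\lambda,y,z)
+O(\abs\lambda^{(n-5)/2}).
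$$
\end{theorem}

\begin{proof}
The proofs of Theorems \ref{main} and \ref{symbol} used only \eqref{setup},
\eqref{potential}, \eqref{beta} and the bound $x\leq1/r$. The last is clear for
$x=e^{-r}$. Since $\pa_r=-x\pa_x$,
$$
\alpha^{-1}\pa_r^2\alpha
=\nu^{-1}\Big(x\pa_x-\frac{n-1}2\Big)^2\nu\ \in\ \frac{(n-1)^2}4+x\,\CI ,
$$
which is \eqref{potential}. Since $\rho=e^{-\ell}$ and $r=\ell-s/2$, we have
$x=e^{s/2}\rho$, which is \eqref{beta}. This proves (1) and (2).

For (3), $E$ is the Fourier transform of a distribution whose $s$-derivative is
$R$ modulo a smooth function. That distribution has leading amplitudes
$a_j/(i\sigma)$, and the proof of Proposition \ref{poisson} applies to it.
\end{proof}

\end{document}
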